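\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}
\def\ba{{\bf a}}\def\bd{{\bf d}}\def\be{{\bf e}}\def\bg{{\bf g}}
\def\bv{{\bf v}}\def\bx{{\bf x}}\def\by{{\bf y}}\def\bz{{\bf z}}\def\0{{\bf 0}}
\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cS{{\mathcal S}}

\begin{document}
\title{Small fractional parts of general binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real binary form $\Psi$ of degree $k\ge3$ satisfies
$$\min_{\substack{|x|,|y|\le X\\(x,y)\ne(0,0)}}\|\Psi(x,y)\|\le X^{-\sigma+\epsilon},\qquad \sigma=\frac{2}{\min\{2^{k-1},k(k-1)\}}.$$
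This is the exponent obtained by Cook and Baker for diagonal forms. For general cubic forms it replaces $1/4$ by $1/2$. For forms $\alpha_kx^k+\alpha_lx^ly^{k-l}+\cdots+\alpha_0y^k$ with $l\le k-2$, the variables may be taken non-negative. If moreover $k$ is large and $l\le\sqrt k/3$, one may take $\sigma=1/(7k)$.
\end{abstract}
\maketitle

\section{Introduction}

A problem going back to Hardy and Littlewood asks for the largest $\sigma$ such that
\begin{equation}\label{mono}
\min_{1\le x\le X}\|\alpha x^k\|\le X^{-\sigma+\epsilon}
\end{equation}
for all real $\alpha$ and all large $X$, where $\|\theta\|=\min_{n\in\Z}|\theta-n|$. Write
$$K=\min\{2^{k-1},k(k-1)\}.$$
By work of Danicic \cite{Dan} and Baker \cite{Bak16}, one may take $\sigma=1/K$. Smooth numbers give better results in high degree \cite{VW,Woo95}. Following the linear bound in Waring's problem due to Chow and Dietmann \cite{CD}, Davidson \cite{Dav} recently obtained $\sigma=1/(12.04k)$ for large $k$.

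Consider now a binary form
$$\Psi(x,y)=\alpha_kx^k+\alpha_{k-1}x^{k-1}y+\cdots+\alpha_0y^k\qquad(\alpha_j\in\R).$$
When $\Psi$ is diagonal, Cook \cite{Cook} and Baker \cite{Bak16} obtained the doubled exponent $2/K$. Wooley \cite{Woo99} treated real multiples of integral forms. Yeon \cite{Yeon} considered the forms
\begin{equation}\label{shape}
\Psi(x,y)=\alpha_kx^k+\alpha_lx^ly^{k-l}+\alpha_{l-1}x^{l-1}y^{k-l+1}+\cdots+\alpha_0y^k
\end{equation}
with $1\le l\le k-2$. He removes the mixed terms one at a time, and each removal costs part of the exponent. For general $\Psi$, we know of no bound beyond that given by \eqref{mono} on putting $y=0$.

Our first theorem gives the diagonal exponent for every binary form.

\begin{te}\label{T1}
Let $k\ge3$ and $\epsilon>0$, and let $X$ be sufficiently large in terms of $k$ and $\epsilon$. Then every real binary form $\Psi$ of degree $k$ satisfies
$$\min_{\substack{|x|,|y|\le X\\(x,y)\ne(0,0)}}\|\Psi(x,y)\|<X^{-2/K+\epsilon}.$$
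If $\alpha_{k-1}=0$, the same holds with the minimum restricted to $0\le x,y\le X$.
\end{te}

The second assertion covers all forms \eqref{shape}. For these, \cite[Theorem 1.1]{Yeon} gives the exponent $\frac{l+2}{l+1}2^{1-k}$. Also, \cite[Theorem 1.3]{Yeon} gives $2/(k(k-1)+\rho)$ provided that $7\rho\le k(k-1)$, where $\rho=\sum_{j=1}^l2^{j+1}(k-j)$. Theorem \ref{T1} improves both results for every $k$ and $l$. In the lowest degrees the exponents are as follows.
$$\begin{array}{l|cccc}
k&3&4&5&6\\ \hline
\text{all forms, from \eqref{mono}}&1/4&1/8&1/16&1/30\\
\text{forms \eqref{shape} with $l=1$, from \cite{Yeon}}&3/8&3/16&3/32&3/64\\
\text{all forms, Theorem \ref{T1}}&1/2&1/4&1/8&1/15
\end{array}$$
The value $1/4$ for binary cubic forms is the one recorded by Dietmann \cite{Die}. The example $\alpha(x+y)^k$ shows that one cannot require $x,y\ge0$ for all forms without also proving \eqref{mono} with $\sigma=2/K$.

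We deduce Theorem \ref{T1} from a version of Weyl's inequality for arbitrary real polynomials in two variables.

\begin{te}\label{T2}
Let $k\ge3$ and $\epsilon>0$, and let $H\le X$ be natural numbers with $X$ sufficiently large in terms of $k$ and $\epsilon$. Let $f\in\R[x,y]$ have degree at most $k$, and let $\Psi$ be its homogeneous part of degree $k$. Suppose that
$$\sum_{1\le h\le H}\Bigl|\sum_{1\le x,y\le X}e(hf(x,y))\Bigr|\ge HX^{2-2/K+\epsilon}.$$
Then there are integers $y_1,y_2\in[-X,X]$, not both zero, such that the coefficients of $\Psi(1+uy_1,uy_2)=\sum_j\beta_ju^j$ satisfy
$$\|\beta_j\|\le H^{-1}X^{j-k}\qquad(1\le j\le k).$$
\end{te}

The exponent $2/K$ exceeds $1/(12.04k)$ only for $k\le25$. Our last theorem concerns high degrees.

\begin{te}\label{T3}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, $l\le\sqrt k/3$ and $\epsilon>0$, and let $X$ be sufficiently large in terms of $k$ and $\epsilon$. Then every form \eqref{shape} satisfies
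$$\min_{\substack{0\le x,y\le X\\(x,y)\ne(0,0)}}\|\Psi(x,y)\|<X^{-1/(7k)+\epsilon}.$$
\end{te}

This should be compared with \cite[Theorem 1.4]{Yeon}, where the exponent has order $1/(k\log k)$ and $l\ll\log\log k$, and with the exponent $1/(12.04k)$ supplied by \eqref{mono}. The proof is a reduction to the diagonal case, for which we quote an estimate from the preprint \cite{Dav}. Theorems \ref{T1} and \ref{T2} do not depend on that estimate.

We do not reach the optimal exponent, which is presumably $1$. It cannot be larger: if $p\in(X,2X]$ is prime and the integral form $\Phi$ is irreducible modulo $p$, then $\|\Phi(x,y)/p\|\ge1/(2X)$ throughout the range of Theorem \ref{T1}. On the other hand, the exponent $1$ for $\alpha(x^2+y^2)^k$ would give \eqref{mono} with $\sigma=1/2$, which is open for all $k\ge3$. For unrestricted forms of high degree, we do not improve on the bound that follows from \cite{Dav}.

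Section 2 describes the method, and Section 3 contains the main exponential sum estimate. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\Lambda$ is the von Mangoldt function. For $\bz\in\R^2$, we write $|\bz|$ for the maximum norm and $\|\bz\|$ for the distance to $\Z^2$ in this norm. The standard basis is $\be_1,\be_2$. Implicit constants may depend on $k$ and $\epsilon$.

\section{Outline of the proof}

The link with exponential sums is the following standard result.

\begin{lem}\label{L21}
Let $H\in\N$, and let $x_1,\dots,x_N$ be real numbers with $\|x_n\|\ge1/H$ for all $n$. Then $\sum_{h=1}^H\bigl|\sum_{n=1}^Ne(hx_n)\bigr|\ge N/6$.
\end{lem}
\begin{proof}
See \cite[Theorem 2.2]{Bak86}.
\end{proof}

We estimate the sum in Theorem \ref{T2} along lines of a fixed direction $\bv=(1,t)$. Let $M(t)$ be the Hessian matrix of the quadratic form $(\partial_x+t\partial_y)^{k-2}\Psi$. The first step shows that if the sum is large, then $\|M(t)\by_t\|$ is very small for some short integer vector $\by_t\ne\0$.

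The difficulty here lies in the average over $h$ and the differencing variables. In one variable a divisor estimate suffices. In two, one must bound the number of integers that divide some vector of a Bohr set. We do this with a planar form of Gallagher's larger sieve \cite{Gal}, using an interpolation determinant in the manner of Bombieri and Pila \cite{BP} and of Helfgott and Venkatesh \cite{HV}.

The second step combines the vectors $\by_t$ for many values of $t$. Siegel's lemma turns them into one polynomial $\by(t)$ for which $M(t)\by(t)$ is nearly integral. This relation can be differentiated, as in the classical treatment of forms with vanishing Hessian. Repeated differentiation shows that $\Psi$ is nearly integral at a bounded multiple of $\by(0)$.

For Theorem \ref{T3} we show that the mixed coefficients have a small common denominator. This uses the Hal\'asz--Montgomery method at a succession of scales, and is an archimedean counterpart of the Gram matrix argument of \cite{CD,Dav}.

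\section{Exponential sums in two variables}

Given a real symmetric $2\times2$ matrix $M$ and $X,\eta>0$, put $\langle\bz\rangle=\max\{|\bz|/X,\|M\bz\|/\eta\}$, and define
\begin{align*}
\cB(M;X,\eta)&=\{\bz\in\Z^2:\langle\bz\rangle\le1\},\\
W(M;X,\eta)&=\max\Bigl\{1,\ X\eta,\ \max_{\bz\in\Z^2\setminus\{\0\}}\langle\bz\rangle^{-1}\Bigr\}.
\end{align*}
Let $f$ and $\Psi$ be as in Theorem \ref{T2}, and write $S(h)=\sum_{1\le x,y\le X}e(hf(x,y))$.

\begin{lem}\label{L31}
Let $k\ge3$, and let $t,H,X\in\N$ with $H\le X$. Then
$$\sum_{1\le h\le H}|S(h)|\ll_t HX^{2-2/K+\epsilon}\,W(M(t);X,H^{-1}X^{1-k}).$$
\end{lem}

The proof requires three propositions, together with the elementary estimates (1)--(3) of Appendix A.

\begin{prop}\label{P32}
Let $\mathcal M$ be the set of $m\in\N$ such that $\cB(M;X,\eta)$ contains a non-zero element of $m\Z^2$. Then
$$\sum_{m\in\mathcal M}\Lambda(m)\ll W(M;X,\eta)\log(2+X).$$
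\end{prop}
\begin{proof}
We may suppose that $X\ge1$. Put $W=W(M;X,\eta)$, $\kappa=4^4$ and $A=32\kappa^2$. Let $\cS=\cB(M;AX,A\eta)$ and $s=|\cS|$, and let $L$ be the largest number of collinear points in $\cS$. By Appendix A we have $|\cS-\cS|\le\kappa s$ and
$$D:=\lceil\sqrt{2s}\,\rceil+L\ll W.$$
Form the matrix whose rows list the values of all monomials of degree at most $D$ at the points of $\cS$, and let $r$ be its rank. We claim that
\begin{equation}\label{rank}
r\ge s/(16\kappa).
\end{equation}

Let $E=\lfloor\sqrt{2r}\rfloor$. Since $E\le D$ and $(E+1)(E+2)/2>r$, the set $\cS$ lies on a curve of degree at most $E$. Consider an irreducible complex component of degree $d\ge2$ containing $n$ points of $\cS$. It is not invariant under any non-zero translation, since otherwise it would meet a line infinitely often. By B\'ezout's theorem, each non-zero vector is thus a difference of two of these $n$ points in at most $d^2$ ways. Hence $n^2\le n+d^2\kappa s\le2d^2\kappa s$. The non-linear components therefore contain at most $E\sqrt{2\kappa s}\le2\sqrt{\kappa rs}$ points of $\cS$. If the last quantity is at least $s/2$, then \eqref{rank} follows.

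Otherwise, at least $s/2$ points of $\cS$ lie on lines $\ell_1=0,\ell_2=0,\dots$, of which there are at most $E$. Assign each such point to the first line containing it. For a point $\bz$ assigned to the $i$th line, multiply $\ell_1\cdots\ell_{i-1}$ by at most $L$ linear polynomials, so that the product vanishes at the other points of $\cS$ on that line but not at $\bz$. These products have degree at most $D$, and their values form a non-singular triangular matrix. Thus $r\ge s/2$, and \eqref{rank} again holds.

Let $\Delta$ be a non-zero $r\times r$ minor, so that $|\Delta|\le r^r(AX)^{Dr}$. Let $m\in\mathcal M$, and let $\bz_0\in m\Z^2$ be a non-zero element of $\cB(M;X,\eta)$. For $\bz\in\cS$, the points $\bz+j\bz_0$ $(0\le j<A)$ are congruent modulo $m$. They lie in $\cB(M;2AX,2A\eta)$, which has at most $\kappa s$ elements. So $\cS$ occupies at most $\kappa s/A\le r/2$ classes modulo $m$. On subtracting congruent rows, we find that $m^{\lceil r/2\rceil}$ divides $\Delta$. The least common multiple of the elements of $\mathcal M$ is therefore at most $|\Delta|^{2/r}\le r^2(AX)^{2D}$. The proposition follows on taking logarithms.
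\end{proof}

The next proposition takes the place of the divisor estimate.

\begin{prop}\label{P33}
Suppose that $N,X\ge1$ and $NX\eta\le1$. Then
$$\sum_{1\le n\le N}W(nM;X,N\eta)\ll N(NX)^\epsilon\,W(M;X,\eta).$$
\end{prop}
\begin{proof}
Assume that $\epsilon<1$. Put $W=W(M;X,\eta)$, $\cL=\log(3NX)$ and
$$\lambda(n)=\min\Bigl\{n,\ W\min_{\bz\ne\0}\langle n\bz\rangle\Bigr\}.$$
Then $1\le\lambda(d)\le\lambda(dm)\le m\lambda(d)$. For $n\le N$ we have
$$\langle n\bz\rangle\le N\max\{|\bz|/X,\|nM\bz\|/(N\eta)\},$$
whence $W(nM;X,N\eta)\le NW/\lambda(n)$. Write $w(n)=n^{-\epsilon}/\lambda(n)$ and $F=\sum_{n\le N}w(n)$. It suffices to prove that $F\ll(NX)^\epsilon$.

We first show that, for $d\le N$ and $\tau\ge1$,
\begin{equation}\label{key}
\sum_{\substack{m\le N/d\\ \lambda(dm)\le\tau\lambda(d)}}\Lambda(m)\ll\tau\cL.
\end{equation}
Each $m$ in this sum satisfies $\lambda(dm)\le R$, where $R=\min\{\tau\lambda(d),N\}$. Hence either $m\le R/d\le\tau$, or $m$ divides a non-zero element of
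$$\cB(dM;RX/(dW),R\eta/W).$$
The product of the last two parameters is at most $R/d\le\tau$. The function defining this Bohr set is $(W/R)\langle d\bz\rangle$, which is at least $\lambda(d)/R\ge1/\tau$ for $\bz\ne\0$. So \eqref{key} follows from Proposition \ref{P32} and Chebyshev's estimate.

Now consider the identity
$$\sum_{n\le N}w(n)\log n=\sum_{d\le N}\ \sum_{m\le N/d}\Lambda(m)w(dm).$$
Since $w(dm)\le w(d)$, the terms with $m\le\cL^{1/2}$ contribute $O(\cL^{1/2}F)$. For larger $m$, the ratio $\tau=\lambda(dm)/\lambda(d)$ lies in $[1,m]$, and so
$$w(dm)=w(d)m^{-\epsilon}\tau^{-1}\le w(d)\cL^{-\epsilon/4}\tau^{-1-\epsilon/2}.$$
Applying \eqref{key} to dyadic ranges of $\tau$, we obtain
$$\sum_{n\le N}w(n)\log n\le C\cL^{1-\epsilon/4}F$$
for some $C=C(\epsilon)$. At least half of $F$ thus comes from the $n$ with $\log n\le2C\cL^{1-\epsilon/4}$. As $w(n)\le1$, we conclude that $F\le2\exp(2C\cL^{1-\epsilon/4})\ll(NX)^\epsilon$.
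\end{proof}

The third proposition is a standard consequence of Vinogradov's mean value theorem.

\begin{prop}\label{P34}
Let $n,X\in\N$, and let $G(\gamma)=\sum_{|u|\le X}c_ue(\gamma_1u+\cdots+\gamma_nu^n)$ with $|c_u|\le1$. Partition $\T^n$ into a grid of boxes $B$ with sides $X^{-1},\dots,X^{-n}$. Then
$$\sum_B\sup_B|G|^{n(n+1)}\ll_n X^{n(n+1)+\epsilon}.$$
\end{prop}
\begin{proof}
Let $s=n(n+1)/2$. The frequencies of $G^s$ in the variable $\gamma_j$ are $O(X^j)$. Split the boxes into $O(1)$ families of pairwise non-adjacent boxes. The large sieve \cite[Lemma 5.3]{Vau} then bounds the sum by $O(X^s\int|G|^{2s})$. The integral is $O(X^{s+\epsilon})$ by \cite{BDG,Woo16}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L31}]
Write $\bv=(1,t)$ and $M=M(t)$. Constants may depend on $t$.

\emph{Case 1: $k\le5$, so that $K=2^{k-1}$.} A rectangle $\mathcal R\subseteq[1,X]^2\cap\Z^2$ is covered by $O(X)$ lines parallel to $\bv$. Hence, by Cauchy's inequality,
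$$\Bigl|\sum_{\bx\in\mathcal R}e(g(\bx))\Bigr|^2\ll X\sum_{|u|<X}\Bigl|\sum_{\bx\in\mathcal R\cap(\mathcal R-u\bv)}e(g(\bx+u\bv)-g(\bx))\Bigr|$$
for any real function $g$. After $k-2$ such steps we have
$$(X^{-2}|S(h)|)^{2^{k-2}}\ll X^{-k}\sum_{|u_1|,\dots,|u_{k-2}|<X}|\Theta(h,\mathbf u)|.$$
Here $\Theta$ is an exponential sum over a rectangle, whose phase is quadratic with Hessian $nM$, where $n=hu_1\cdots u_{k-2}$. One more differencing gives
$$|\Theta|^2\ll\sum_{|\bz|<X}\ \prod_{i=1}^2\min\{X,\|(nM\bz)_i\|^{-1}\}.$$
By taking differences, we see that a square of side $1/X$ in $\T^2$ contains $nM\bz$ for $O(|\cB(nM;X,1/X)|)$ of these $\bz$. Thus (2) of Appendix A yields $\Theta\ll X^{1+\epsilon}W(nM;X,1/X)$.

The terms with $n=0$ contribute $O(HX^{k-1})$ to $\sum_{h,\mathbf u}|\Theta|$. Every other $n$ arises $O(X^\epsilon)$ times. Proposition \ref{P33}, with $N=HX^{k-2}$ and $\eta=1/(NX)$, therefore gives
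$$\sum_{h\le H}(X^{-2}|S(h)|)^{2^{k-2}}\ll HX^{-1+\epsilon}W(M;X,H^{-1}X^{1-k}).$$
The lemma follows in this case from H\"older's inequality.

\emph{Case 2: $k\ge6$, so that $K=k(k-1)$.} It suffices to treat $H=1$, since we may then apply the result to each $hf$ and use Proposition \ref{P33} with $N=H$. Put $W=W(M;X,X^{1-k})$.

We use Vinogradov's translation argument (compare \cite[Theorem 5.2]{Vau} and \cite{Hu}), with translations in both coordinates. Let $\ba$ run over the integer points with $1\le a_1\le X$ and $|a_2|\le(t+1)X$, and write
$$f(\ba+u\bv)=\Psi(\bv)u^k+\gamma_{k-1}(\ba)u^{k-1}+\cdots+\gamma_1(\ba)u+f(\ba).$$
Each line parallel to $\bv$ through an integer point of $[1,X]^2$ contains exactly $X$ points $\ba$. Parametrise the line from each of these in turn, and detect the interval of summation in $u$ by a Fourier integral. For some real $\xi$, this gives
$$S(1)\ll X^{-1+\epsilon}\sum_\ba|G(\gamma(\ba))|,$$
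where $G$ is as in Proposition \ref{P34} with $n=k-1$ and $c_u=e(\Psi(\bv)u^k+\xi u)$. Let $\nu(B)$ count the $\ba$ with $\gamma(\ba)\in B$, and put $\cN=\sum_B\nu(B)^2$. By H\"older's inequality and Proposition \ref{P34},
$$S(1)\ll X^{-1+\epsilon}\Bigl(\sum_B\nu(B)\Bigr)^{1-2/K}\cN^{1/K}\Bigl(\sum_B\sup_B|G|^K\Bigr)^{1/K}\ll X^{2-4/K+2\epsilon}\cN^{1/K}.$$
It remains to show that $\cN\ll X^{2+\epsilon}W^4$.

Put $L_1(\bd)=\bv\cdot M\bd$ and $L_2(\bd)=\be_2\cdot M\bd$. The polynomial $g=(k-2)!\gamma_{k-2}$ is quadratic with Hessian $M$, and $(k-1)!\gamma_{k-1}=\bv\cdot\nabla g$. So if $\gamma(\ba)$ and $\gamma(\ba+\bd)$ share a box, then
$$\|L_1(\bd)\|\ll X^{1-k},\qquad\|\ba\cdot M\bd+g(\bd)-g(\0)\|\ll X^{2-k}.$$
Fix $\bd$ and $a_1$, and take differences $b$ of the admissible $a_2$. For some constant $C$, we find that $\cN/X$ is at most the number of $(b,\bd)$ with
$$|b|,|\bd|\le CX,\qquad\|L_1(\bd)\|\le CX^{1-k},\qquad\|bL_2(\bd)\|\le CX^{2-k}.$$
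Let $c>0$ be a small constant, and put $Y=cX/W$, $\delta=cX^{1-k}/W$ and
$$\cD=\{\bd\in\Z^2:|\bd|\le Y,\ \|L_1(\bd)\|\le\delta\}.$$
For each $b$, cut the ranges of $d_1$, $d_2$, $L_1(\bd)$ and $bL_2(\bd)$ into $O(W)$ pieces each, and take differences. This gives $\cN\ll XW^4\cN'$, where $\cN'$ counts the $(b,\bd)$ with
$$|b|\le CX,\qquad\bd\in\cD,\qquad\|bL_2(\bd)\|\le X\delta.$$
We shall prove that $\cN'\ll X^{1+\epsilon}$. Note that $W(M;Y,\delta)=1$. Also $\|M\bd\|\ll\max_i\|L_i(\bd)\|$. For small $c$, the definition of $W$ therefore shows that the numbers $L_2(\bd)$ $(\bd\in\cD)$ are $\delta$-separated modulo $1$.

The terms with $b=0$ contribute $|\cD|$, which is $1$ if $Y<1$. Suppose that $Y\ge1$. Majorise the three conditions defining $\cD$ by means of a non-negative Schwartz function whose Fourier transform is supported in $[-1/t,1/t]$. Since $L_1(\bd)=\bd\cdot M\bv$, Poisson summation gives
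$$|\cD|\ll Y^2\delta\,|\Z\bv\cap\cB(M;1/\delta,1/Y)|.$$
Now $W(M;1/\delta,1/Y)\le1/(Y\delta)$, so (3) of Appendix A shows that $|\cD|\ll Y\le X$.

Let $\cD'$ be the set of $\bd$ that occur with some $b\ne0$. Suppose that $b$ and $b'$ occur with the same $\bd$, and let $m,m'$ be the integers nearest to $bL_2(\bd),b'L_2(\bd)$. Then $|bm'-b'm|\le2CX^2\delta<1$. We may thus write $L_2(\bd)=p/q+\beta$ with $(p,q)=1$, in such a way that $q\mid b$ and $|b\beta|\le X\delta$ for every admissible $b$. The number of non-zero $b$ is then $O(Xq^{-1}(1+|\beta|/\delta)^{-1})$. By the separation property, all the $\bd$ with a given $q$ contribute $O(X\log 2X)$ in total.

Finally, choose $\bd_1,\bd_2\in\cD'$ with the same linear span as $\cD'$, and let $p_1/q_1$ and $p_2/q_2$ be their fractions. There is a positive integer $\Delta\ll X^2$ such that each $\bd\in\cD'$ satisfies $\Delta\bd=m_1\bd_1+m_2\bd_2$ with integers $m_i\ll X^2$. Apply $L_2$, and recall that $q\le CX$ and $q|\beta|\le X\delta$ for each of the three vectors. We obtain
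$$\Delta pq_1q_2-m_1p_1qq_2-m_2p_2qq_1\ll X^5\delta\le c,$$
with an implicit constant independent of $c$. For small $c$ this integer vanishes, and so $q\mid\Delta q_1q_2$. Only $O(X^\epsilon)$ values of $q$ can therefore occur. Hence $\cN'\ll X^{1+\epsilon}$, as required.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We now combine the information that Lemma \ref{L31} provides in different directions.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\eta=H^{-1}X^{1-k}$, and fix an integer $r>2k$ with $2k/(r-2k)\le\epsilon/4$. Lemma \ref{L31} gives $W(M(i);X,\eta)\ge X^{\epsilon/2}$ for $1\le i\le r$. Since $X\eta\le1$, there are non-zero $\by_i\in\Z^2$ with
$$|\by_i|\le X^{1-\epsilon/2},\qquad\|M(i)\by_i\|\le X^{-\epsilon/2}\eta.$$
Let $P_i(t)=(r-1)!\prod_{j\ne i}(t-j)/(i-j)$, where $1\le j\le r$. These polynomials have integer coefficients. Consider
$$\by(t)=\sum_{i=1}^rc_iP_i(t)\by_i.$$
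The condition $\deg\by<r-k$ amounts to $2k$ linear equations in the $c_i$, with integer coefficients of size $O(X)$. By Siegel's lemma, it holds for some integers $c_i\ll X^{\epsilon/4}$, not all zero. Then $\by(t)$ is not identically zero, and its coefficients are $O(X^{1-\epsilon/4})$. Moreover,
$$M(t)\by(t)=\sum_{i=1}^rc_iP_i(t)M(i)\by_i,$$
since both sides have degree less than $r$ and agree at $t=1,\dots,r$.

Write $\bg\equiv O(\delta)$ when every coefficient of the polynomial vector $\bg$ is within $O(\delta)$ of an integer. We have shown that $M(t)\by(t)\equiv O(X^{-\epsilon/4}\eta)$. After dividing by a power of $t$, we may assume that $\by(0)\ne\0$.

Let $\Gamma(\bx_1,\dots,\bx_k)=\partial_{\bx_1}\cdots\partial_{\bx_k}\Psi$ be the symmetric multilinear form attached to $\Psi$, and indicate repeated arguments by exponents. With $\bv=(1,t)$ and $\by=\by(t)$, define $\bg_j(t)$ for $1\le j\le k-1$ by
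$$\bg_j\cdot\bx=\Gamma(\bv^{k-1-j},\by^j,\bx).$$
Thus $\bg_1=M(t)\by(t)$. For $j\le k-2$, symmetry and differentiation with respect to $t$ give
$$\bg_{j+1}\cdot\bv=\bg_j\cdot\by,\qquad(k-1-j)\,\bg_{j+1}\cdot\be_2=\bg_j'\cdot\by-j\,\bg_j\cdot\by'.$$
Since $\be_1=\bv-t\be_2$, it follows by induction that
$$\frac{(k-2)!}{(k-1-j)!}\,\bg_j\equiv O(X^{j-1-\epsilon/4}\eta)\qquad(1\le j\le k-1).$$
Put $t=0$. Taking the scalar products $\bg_j(0)\cdot\be_1$ and $\bg_{k-1}(0)\cdot\by(0)$, we obtain
$$\|(k-2)!\,\Gamma(\be_1^{k-j},\by(0)^j)\|\ll X^{j-1-\epsilon/4}\eta\qquad(1\le j\le k).$$
Now take $(y_1,y_2)=k!^2\by(0)$. Then $\beta_j=k!^{2j}\Gamma(\be_1^{k-j},\by(0)^j)/(j!(k-j)!)$ is a bounded integer multiple of the number just estimated. The theorem follows once $X$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\epsilon<2/K$, let $X$ be a large integer, and put $H=\lceil X^{2/K-\epsilon}\rceil$. After rescaling $X$ and $\epsilon$, it suffices to find a non-zero point with coordinates at most $kX$ in modulus, and of the required signs, at which $\|\Psi\|\ll1/H$.

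We may suppose that $\|\Psi(x,y)\|\ge1/H$ for $1\le x,y\le X$. By Lemma \ref{L21}, Theorem \ref{T2} then applies with $f=\Psi$ and with $\epsilon/2$ in place of $\epsilon$. Since $\beta_k=\Psi(y_1,y_2)$, the first assertion follows.

Suppose that $\alpha_{k-1}=0$. If $y_1=0$, we take the point $(0,|y_2|)$. Otherwise we take $(k|y_1|,0)$. Here $\beta_1=k\alpha_ky_1$, and so
$$\|\Psi(k|y_1|,0)\|\le(kX)^{k-1}\|\beta_1\|\ll1/H.$$
This proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We first record two known estimates and deal with diagonal forms.

\begin{prop}\label{P51}
Let $n\ge3$, and let $X$ be large in terms of $n$ and $\epsilon$. Suppose that
$$\Bigl|\sum_{1\le x\le X}e(\theta_1x+\cdots+\theta_nx^n)\Bigr|\ge A>X^{1-1/(2n(n-1))+\epsilon}.$$
Then there is a natural number $q\le X^\epsilon(X/A)^n$ with $\|q\theta_j\|\le X^{\epsilon-j}(X/A)^n$ for $1\le j\le n$.
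\end{prop}
\begin{proof}
See \cite[Theorem 4]{Bak16}.
\end{proof}

\begin{prop}\label{P52}
Let $k\ge21$. For every large $Z$ there is a set $\mathcal A\subseteq[1,Z]\cap\Z$ with $|\mathcal A|\gg Z$ such that
$$\sum_{x\in\mathcal A}e(\theta x^k)\ll Z^{1-1/(13.748k)},$$
unless $\|q\theta\|\le Z^{1/2-k}$ for some natural number $q\le Z^{1/2}$.
\end{prop}
\begin{proof}
This is \cite[Proposition 11.1]{Dav}, with $Q=Z^{1/2}$ and $\lambda$ close to $1/2$. The parameter $S$ there is less than $6.873k$ by \cite[Lemma 5.1]{Dav}.
\end{proof}

\begin{prop}\label{P53}
Let $k\ge21$, and let $Z$ be large in terms of $k$. For any $\alpha,\beta\in\R$ there are integers $0\le x,y\le Z$, not both zero, with $\|\alpha x^k+\beta y^k\|\le Z^{-2/(13.75k)}$.
\end{prop}
\begin{proof}
Suppose not, and put $H=\lceil Z^{2/(13.75k)}\rceil$. Apply Lemma \ref{L21} with $x,y\in\mathcal A$. For some $h\le H$, the sum in Proposition \ref{P52} is then $\gg ZH^{-1/2}$ at $\theta=h\alpha$ or at $\theta=h\beta$, say the former. Hence $\|qh\alpha\|\le Z^{1/2-k}$ for some $q\le Z^{1/2}$. But then $x=qh\le Z$ satisfies $\|\alpha x^k\|\le Z^{-1/2}$, a contradiction.
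\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $l=\lfloor\sqrt k/3\rfloor$ and that $X$ is an integer. Put $H=\lceil X^{1/(7k)}\rceil$ and $Q=H^{2l+2}$, so that $H^8Q\le X^{1/\sqrt k}$. Suppose that $\|\Psi(x,y)\|>1/H$ at every non-zero integer point of $[0,X]^2$.

Call a point $\gamma\in\T^l$ \emph{large} if, for some natural number $h\le H$,
$$\Bigl|\sum_{1\le x\le X}e(h(\alpha_kx^k+\gamma_lx^l+\cdots+\gamma_1x))\Bigr|\ge\frac X{6H}.$$
For $\beta\in\T^l$ write $\beta[y]=(\beta_jy^{k-j})_{1\le j\le l}$, and let $\alpha=(\alpha_1,\dots,\alpha_l)$. By Lemma \ref{L21}, the point $\alpha[y]$ is large for $1\le y\le X$. We claim the following.

\smallskip
$(*)$ \emph{Any list of $H^4$ large points has two entries $\gamma,\gamma'$ such that, for some natural number $m\le Q$, one has $\|m(\gamma_j-\gamma_j')\|\le Q/X$ for $1\le j\le l$.}
\smallskip

Indeed, some $H^3$ entries share the same $h$. For these, Cauchy's inequality in $x$ gives
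$$\Bigl(\frac{H^3X}{6H}\Bigr)^2\le X\sum_{\gamma,\gamma'}\Bigl|\sum_{1\le x\le X}e\Bigl(h\sum_{j=1}^l(\gamma_j-\gamma_j')x^j\Bigr)\Bigr|.$$
The diagonal contributes only $H^3X^2$, so some other inner sum has modulus at least $X/(72H^2)$. Since $2/(7k)<1/(2l^2)$, Proposition \ref{P51} yields $(*)$.

\emph{A covering estimate.} Let $\cG$ be the set of $\beta$ such that $\beta[y]$ is large for all $1\le y\le X^{1/2}$. A \emph{$U$-box} is a box with sides $X^{-1/2}U^{j-k}$ $(1\le j\le l)$. Let $\nu(U)$ be the least number of $U$-boxes that cover $\cG$. Apply Proposition \ref{P34} with $n=l$ for each $h$, and note that multiplication by $h$ is $h^l$-to-one on $\T^l$. This shows that
\begin{equation}\label{start}
\nu(U)\ll H^{(l+1)^2}X^\epsilon\qquad(U\le1).
\end{equation}
Let $L=\lfloor k^{1/8}\rfloor$. For $1\le U\le X^{1/3}$, put $U'=UX^{-1/(4k)}$ if $U\le X^{1/L}$, and $U'=U^{1-L/k}$ otherwise. We shall prove that
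\begin{equation}\label{step}
\nu(U)\le2^lH^4\nu(U').
\end{equation}

If this fails, some $U'$-box contains $H^4$ points of $\cG$, any two of which differ in some coordinate $j$ by an amount $\lambda$ with $|\lambda|>X^{-1/2}U^{j-k}$. For each pair and each $m\le Q$, put $\phi(y)=m\lambda y^{k-j}$ and $F=|\phi(U)|$, so that $F>X^{-1/2}$. To contradict $(*)$, it suffices to find an integer $y\in[U,2U]$ with $\|\phi(y)\|>Q/X$ for all of these functions $\phi$. There are at most $H^8Q$ of them.

If $F\le2^{-k-1}$, then $X^{-1/2}<|\phi(y)|\le1/2$, and every $y$ is acceptable for $\phi$. This is always so when $U\le X^{1/L}$, since then $F\le QX^{-1/4}$. In the remaining case we have $U>X^{1/L}$ and $2^{-k-1}<F\le U^L$. Here we use the familiar divided difference argument for integer points near a curve. Choose $n$ with $1\le n\le L+1$ and $U^{-2}<FU^{-n}\le U^{-1}$. Then $|\phi^{(n)}|\asymp FU^{-n}>X^{-2/3}$ on $[U,2U]$.

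Suppose that $\|\phi(y_i)\|\le Q/X$ for integers $y_0<\dots<y_n$ in this interval. The $n$th divided difference of the integers nearest to the $\phi(y_i)$ equals $\phi^{(n)}(\zeta)/n!+O(Q/X)$ for some $\zeta\in[U,2U]$. It is therefore non-zero and $O(1/U)$. It is also an integer multiple of $\prod_{i<i'}(y_{i'}-y_i)^{-1}$, and so
$$y_n-y_0\gg U^{2/(n(n+1))}\ge U^{1/L^2}\ge X^{k^{-3/8}}.$$
Thus each $\phi$ excludes $O(UX^{-k^{-3/8}})$ values of $y$. Since $H^8Q\le X^{1/\sqrt k}$, some $y$ survives. This proves \eqref{step}.

Starting from $U=X^{1/3}$, we reach $U\le1$ after $O(k^{7/8}\log k)$ steps. For large $k$, it follows from \eqref{start} and \eqref{step} that
\begin{equation}\label{cover}
\nu(X^{1/3})\le H^{k/9+O(k^{7/8}\log k)}\le X^{1/62}.
\end{equation}

\emph{Rational approximation.} Fix a cover as in \eqref{cover}, and note that $\alpha[y]\in\cG$ for $y\le X^{1/2}$. Two of the points $\alpha[y]$ with $y\le2X^{1/62}$ share a box. Hence, for $1\le j\le l$, we may write
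$$\alpha_j=a_j/q_j+\xi_j,\qquad(a_j,q_j)=1,\qquad q_j\le X^{(k-j)/60},\qquad|\xi_j|\le X^{-(k-j)/3}.$$
Let $q$ be the least common multiple of the $q_j$. There are $\gg X^{1/5}/\log X$ primes $p\le X^{1/5}$ not dividing $q$. If $\alpha[p]$ and $\alpha[p']$ share a box, then
$$\|a_j(p^{k-j}-p'^{\,k-j})/q_j\|\le2X^{-2(k-j)/15}<1/q_j$$
for every $j$, and so $p^{k!}\equiv p'^{\,k!}\pmod q$. The congruence $z^{k!}\equiv1\pmod q$ has $O(X^\epsilon)$ solutions. Each box thus accounts for $O(X^\epsilon(1+X^{1/5}/q))$ primes, and \eqref{cover} gives $q\le X^{1/61}$.

Next we show that $|\xi_j|\le X^{j-k}$ for every $j$. Otherwise, the number $Y$ defined by $\max_j|\xi_j|Y^{k-j}=X^{-1/4}$ lies in $[X^{1/4},X]$. Choose $H^4$ multiples $y$ of $q$ in $[Y/2,Y]$, with gaps $\gg Y/H^4$. In the coordinate attaining the maximum, any two of the points $\alpha[y]$ are at a distance between $X^{-1/2}$ and $X^{-1/4}$. This contradicts $(*)$.

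\emph{Conclusion.} Let $Z=X^{59/60}$, and take $0\le x,y_1\le Z$ and $y=qy_1$. Then $y\le X^{1-1/3660}$, so for large $k$ we have
$$\|\alpha_jx^jy^{k-j}\|\le X^{j-(k-j)/3660}\le1/X\qquad(1\le j\le l).$$
Applying Proposition \ref{P53} to $\alpha_kx^k+\alpha_0q^ky_1^k$, we find a non-zero point with
$$\|\Psi(x,y)\|\le X^{-118/(825k)}+l/X.$$
Since $118/825>1/7$, this is less than $1/H$. This contradiction proves the theorem.
\end{proof}

\section*{Appendix A. Estimates for Bohr sets used in Section 3}

Write $\cB=\cB(M;X,\eta)$ and $W=W(M;X,\eta)$. The following hold with absolute constants.
\begin{enumerate}
\item $|\cB(M;2X,2\eta)|\le4^4|\cB|$.
\item $|\cB|\ll W^2$.
\item Every line contains $O(W)$ points of $\cB$.
\end{enumerate}

\begin{proof}[Proof of (1)]
Send $\bz$ to $(\bz,M\bz-\ba)$, where $\ba$ is an integer vector nearest to $M\bz$. Cut each side of $[-2X,2X]^2\times[-2\eta,2\eta]^2$ into four equal parts. Two vectors $\bz$ whose images share a cell differ by an element of $\cB$.
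\end{proof}

If $\eta\ge1$, then $W\ge\max\{1,X\}$, and (2) and (3) are trivial. So assume that $\eta<1$, and consider the lattice of vectors
$$(\mathbf u,\mathbf w)=(\bz/X,(M\bz-\ba)/\eta)\qquad(\bz,\ba\in\Z^2).$$
Its non-zero vectors have norm at least $1/W$. Recall that a lattice with successive minima $\mu_1\le\mu_2\le\cdots$ has $O(\max_{j\ge0}(\mu_1\cdots\mu_j)^{-1})$ points of norm at most $2$. By Minkowski's theorem, the product of all the minima is comparable with the determinant.

\begin{proof}[Proof of (2)]
The determinant is $(X\eta)^{-2}\ge W^{-2}$. Since $M$ is symmetric, the alternating form $\mathbf u\cdot\mathbf w'-\mathbf u'\cdot\mathbf w$ takes values in $(X\eta)^{-1}\Z$ on the lattice. This form does not vanish identically on any three-dimensional subspace, so $\mu_2\mu_3\gg(X\eta)^{-1}\ge1/W$. Hence $\mu_1\cdots\mu_j\gg W^{-2}$ for every $j$.
\end{proof}

\begin{proof}[Proof of (3)]
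After taking differences, it suffices to count points of norm at most $2$ in the sublattice where $\bz=n\mathbf p$, for a fixed primitive vector $\mathbf p$. This sublattice has rank $3$ and determinant $\gg1/(X\eta^2)\ge1/W$. Let $(n,\ba)$ and $(n',\ba')$ give independent vectors attaining its first two minima. If $n=n'=0$, then $\mu_1\mu_2\ge1$. Otherwise the integer vector
$$n\ba'-n'\ba=n'(nM\mathbf p-\ba)-n(n'M\mathbf p-\ba')$$
is non-zero, whence $2X\eta\mu_1\mu_2\ge1$. Thus $\mu_1\cdots\mu_j\gg1/W$ for every $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bak86} R. C. Baker, \emph{Diophantine Inequalities}, Oxford University Press, 1986.
\bibitem{Bak16} R. C. Baker, Small fractional parts of polynomials, \emph{Funct. Approx. Comment. Math.} 55 (2016), 131--137.
\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.
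\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, \emph{Ann. of Math.} 184 (2016), 633--682.
\bibitem{CD} S. Chow and R. Dietmann, A linear bound in Waring's problem, arXiv:2611.29821.
\bibitem{Cook} R. J. Cook, The fractional parts of an additive form, \emph{Proc. Cambridge Philos. Soc.} 72 (1972), 209--212.
\bibitem{Dan} I. Danicic, \emph{Contributions to Number Theory}, Ph.D. thesis, University of London, 1957.
\bibitem{Dav} M. Davidson, Linear bounds and restricted moments in Waring's problem, arXiv:2611.38306.
\bibitem{Die} R. Dietmann, Cubic forms modulo one, \emph{Bull. London Math. Soc.} 36 (2004), 198--204.
\bibitem{Gal} P. X. Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971), 77--81.
\bibitem{HV} H. A. Helfgott and A. Venkatesh, How small must ill-distributed sets be?, in \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}, Cambridge University Press, 2009, 224--234.
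\bibitem{Hu} X. Hu, Improved Weyl bounds on short intervals, arXiv:2609.02478.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.
\bibitem{VW} R. C. Vaughan and T. D. Wooley, Further improvements in Waring's problem, IV: higher powers, \emph{Acta Arith.} 94 (2000), 203--285.
\bibitem{Woo95} T. D. Wooley, New estimates for smooth Weyl sums, \emph{J. London Math. Soc.} (2) 51 (1995), 1--13.
\bibitem{Woo99} T. D. Wooley, On Weyl's inequality, Hua's lemma, and exponential sums over binary forms, \emph{Duke Math. J.} 100 (1999), 373--423.
\bibitem{Woo16} T. D. Wooley, The cubic case of the main conjecture in Vinogradov's mean value theorem, \emph{Adv. Math.} 294 (2016), 532--561.
\bibitem{Yeon} K. Yeon, Small fractional parts of binary forms, arXiv:2203.05535.
\end{thebibliography}
\end{document}
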